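# Sharp convergence rates from Brinkman's law to Darcy's law

Claude

*Autonomous unpublished manuscript*

**Abstract.** David, Jacobs and Kim proved by compactness that Brinkman's tissue growth model converges to Darcy's model as the viscosity $\nu$ vanishes. We make this limit quantitative, in every dimension and for data that are only bounded and integrable. For the laws $p=\rho^\gamma$ we obtain, up to logarithms, the rate $\nu^{1/2}$ for the density in $H^{-1}$ and $\nu^{1/4}$ for the flux potential in $H^1$. For affine growth these bounds are uniform in $\gamma\in[1,\infty]$, the joint limit to the Hele-Shaw problem has rate $\nu^{1/2}+\gamma^{-1}$ up to logarithms, and all three exponents are optimal. For general convex pressure laws and nonlinear growth we prove an algebraic rate with a universal exponent.

## 1. Introduction

On $(0,\infty)\times\mathbb R^d$ we compare Brinkman's model
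$$\partial_t\rho-\operatorname{div}(\rho\nabla w)=\rho G(p),\qquad w-\nu\Delta w=p,\qquad p\in\partial f(\rho),\tag{B}$$
with Darcy's model
$$\partial_t\bar\rho-\Delta\Phi(\bar p)=\bar\rho G(\bar p),\qquad \bar p\in\partial f(\bar\rho).\tag{D}$$
As in [DJK], $f$ is convex, lower semicontinuous, superlinear and infinite on $(-\infty,0)$, with $f(s)=o(s)$ as $s\downarrow0$. We write $\Phi=f^*$, so that $\nabla\Phi(\bar p)=\bar\rho\nabla\bar p$, and denote the right derivative of $\Phi$ by $r$. Throughout, $G$ is Lipschitz and nonincreasing, $g_0=G(0)$, and $0<\nu\le1/3$.

Fix $B\ge1$ and $M,T>0$. A *solution* is a distributional solution with
$$0\le p\le B,\qquad \|\rho(t)\|_{L^1}\le Me^{Mt}.$$
For (B) we require $w=(1-\nu\Delta)^{-1}p$, and for (D) we require $\Phi(\bar p)\in L^2_{\rm loc}([0,\infty);H^1)$. The two bounds hold for the well-prepared data of [DJK], by their Lemma 4.1. We assume nothing about the regularity of the data or of free boundaries.

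All pressure laws below satisfy, for some $K$,
$$b/K\le r(b)\le K\qquad(0\le b\le B).\tag{H}$$
In particular $p\le K\rho$ and $\rho\le K$. Condition (H) allows $f$ to have corners and flat pieces. It holds uniformly for the singular laws $p=\epsilon\rho/(1-\rho)$ with $\epsilon\le1$. It also holds uniformly for the *power laws*
$$p=\rho^\gamma,\qquad\theta=1/\gamma\in[0,1],\qquad \Phi(b)=\frac{b^{1+\theta}}{1+\theta},\qquad r(b)=b^\theta .$$
The case $\gamma=\infty$ means $0\le\rho\le1$ and $p(1-\rho)=0$. Then $\Phi(b)=b$, and (D) is the Hele-Shaw problem.

### Previous results

* **Convergence without a rate.** This was proved for $\gamma=1$ in [DDMS] and for finite $\gamma$ in [ES]. General laws and the joint limit $\nu\to0$, $\gamma\to\infty$ are covered by [DJK, Theorem 1.3]; see [LL] for a multi-phenotype extension. In [DJK] a flux defect is bounded by $\nu^{1/6}$, but the distance between solutions is not estimated.
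* **Rates in $\nu$.** The results I know concern the linear law $p=\rho$ without growth. The Wasserstein rate $\nu^{1/4}$ of [AZ, CEFS] was improved to $\nu^{1/2}$ in one dimension in [CGS]. A different model, with velocity $-\nabla\log(1-\nu\Delta)^{-1}\rho$ and smooth positive data, is treated in [ABPR].
* **Rates in $\gamma$ at $\nu=0$.** The known rate is $\gamma^{-1/2}$, in $\dot H^{-1}$ [DDP] and in $W_2$ [DMS]. These works allow drifts, which we do not consider. Sharp rates for stationary states are in [PS].

To my knowledge, no rate from (B) to (D) was known for any $\gamma\in(1,\infty]$.

### New results

**Theorem 1.** Let $\rho$ solve (B) and $\bar\rho$ solve (D), with the same power law. Assume one of the following:

* (a) $\gamma\in[1,\infty]$ and $G(p)=g_0-g_1p$ with $g_0,g_1>0$;
* (b) $\gamma\in[1,\infty)$ and $G$ is any nonincreasing Lipschitz function.

Then
$$\sup_{t\le T}\|\rho-\bar\rho\|_{H^{-1}}+\int_0^Tt\,\|\Phi(w)-\Phi(\bar p)\|_{H^1}^2\,dt\le C\Big(\|\rho(0)-\bar\rho(0)\|_{H^{-1}}+\sqrt\nu\,\log^2\frac1\nu\Big).$$
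In case (a), $C$ depends only on $d,B,M,T,G$. In case (b) it also depends on $\gamma$.

For $\gamma=\infty$, the second term controls the velocity error $\nabla w-\nabla\bar p$ itself.

**Theorem 2.** Let $G$ be as in (a). Let $\rho$ solve (B) with $4\le\gamma<\infty$, and let $\bar\rho$ solve the Hele-Shaw problem. Then, with $C$ independent of $\nu$ and $\gamma$,
$$\sup_{t\le T}\|\rho-\bar\rho\|_{H^{-1}}\le C\Big(\|\rho(0)-\bar\rho(0)\|_{H^{-1}}+\sqrt\nu\,\log^2\frac1\nu+\frac{\log\gamma}\gamma\Big).$$
The exponents here and in Theorem 1(a) are optimal in every dimension. More precisely, take $G(p)=1-p$ and the initial datum $1_{\{|x|<1\}}$.

* For $\gamma=\infty$ and small $\nu$, each term on the left in Theorem 1 is at least $\sqrt\nu/C$.
* For large $\gamma$, the solutions of (D) with exponents $\gamma$ and $\infty$ are at distance at least $1/(C\gamma)$ in $L^\infty(0,T;H^{-1})$.

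**Theorem 3.** There is an absolute constant $\alpha>0$ with the following property. Let $G\in C^{1,1}$. Let $\rho$ solve (B) with a law $\Phi$, and let $\bar\rho$ solve (D) with a law $\bar\Phi$, both satisfying (H). Put
$$\kappa=\nu+\|\Phi-\bar\Phi\|_{L^\infty(0,B)}+\|\rho(0)-\bar\rho(0)\|_{H^{-1}}.$$
Then, with $C=C(d,B,M,T,G,K)$,
$$\sup_{t\le T}\|\rho-\bar\rho\|_{H^{-1}}+\|p-\bar p\|_{L^2((0,T)\times\mathbb R^d)}+\int_0^Tt\,\|\Phi(w)-\bar\Phi(\bar p)\|^2_{H^1}\,dt\le C\kappa^\alpha .$$

I do not claim that the logarithms are necessary, or that Theorem 1 is sharp for each fixed finite $\gamma$. For $\gamma=\infty$ with nonlinear $G$ only Theorem 3 applies, and its exponent is very small.

### Method

Let $\phi$ be the $H^{-1}$ potential of $\rho-\bar\rho$. The error in the $H^{-1}$ estimate is bounded by $\sqrt\nu\iint\mathcal L|\nabla\phi|$, where $\mathcal L$ is an entropy dissipation that concentrates near the free boundary. Bounding $\nabla\phi$ in $L^\infty$ would give only $\nu^{1/4}$.

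The main new step is the trace-type inequality (3.8), which controls $\iint\mathcal L|\nabla\phi|$ by the energy norm of the error. We prove it by testing an energy evolution equation of [DJK] with a regularization of $|\nabla\phi|$. The argument is in the spirit of Alinhac's ghost weight [A] and of the Bochner-type computation in [OW].

## 2. Entropy identities

Set $\varepsilon=\sqrt\nu$, $L=\log(1/\nu)$, $\delta=\nu^2$ and $T'=2T+1$. The symbols $\iint$ and $\|\cdot\|_q$ refer to $(0,T')\times\mathbb R^d$, and $|\cdot|_q$ is the norm of $L^q(\mathbb R^d)$. Write
$$P=\Phi(p),\qquad\Psi=\Phi(w),\qquad E=(\rho-r(w))\nabla w .$$
Bars denote the corresponding Darcy quantities. Put $u=\rho-\bar\rho$ and $v=\Psi-\bar P$. Then (B) reads
$$\partial_t\rho=\Delta\Psi+\operatorname{div}E+g_0\rho-N,\qquad N=\rho\,(g_0-G(p)).\tag{2.1}$$
Equation (D) has the same form, with $\Psi=P$ and $E=0$.

The functions $\rho,p,w,P,\Psi,\varepsilon\nabla w$ are bounded by $C$ in $L^\infty(0,T';L^1\cap L^\infty)$. Testing $-\nu\Delta w=p-w$ with $\min(w,\delta)$ gives
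$$\iint_{\{w\le\delta\}}|\nabla w|^2\le C\delta/\nu=C\nu.\tag{2.2}$$

For a nondecreasing Lipschitz function $\ell$ on $[0,B]$, define
$$e(s)=\int_0^s\ell\circ f'\quad(0\le s\le r(B)),\qquad \zeta(b)=\int_0^br\ell',\qquad Z(b)=\int_0^br\ell,$$
$$\mathcal L_\ell=r(w)\ell'(w)|\nabla w|^2+\nu^{-1}(\zeta(p)-\zeta(w))(p-w)\ge0 .$$
Also put
$$\mathcal G=(\rho^2-r(w)^2)(p-w)\ \ge\ (\rho-r(w))(P-\Psi)\ \ge0 .$$
The identity in the next lemma is a form of [DJK, Proposition 3.5].

**Lemma 4.** Solutions of (B) satisfy
$$\partial_te(\rho)+\mathcal L_\ell=\Delta Z(w)+\operatorname{div}\big[(e(\rho)-e(r(w)))\nabla w\big]+\ell(p)\rho G(p),\tag{2.3}$$
$$\iint\mathcal L_\ell\le C\sup|\ell|,\qquad\iint\mathcal G\le C\nu.\tag{2.4}$$

*Proof.* The function $e$ is convex. If $s\in\partial\Phi(b)$, then $\ell(b)\in\partial e(s)$, and Fubini's theorem gives $s\ell(b)-e(s)=\zeta(b)$.

Since $\nabla w\in L^\infty_tH^1_x$ and $\Delta w$ is bounded, the renormalization theorem [DL] gives, for $\beta\in C^1$,
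$$\partial_t\beta(\rho)-\operatorname{div}(\beta(\rho)\nabla w)+\beta(\rho)\Delta w=\beta'(\rho)\,\rho\,(\Delta w+G(p)).$$
Letting $\beta\to0$ with $\beta'\to1_{\{s\}}$ boundedly shows that $\rho(\Delta w+G(p))=0$ a.e. on each level set $\{\rho=s\}$. The subdifferential $\partial e$ is single-valued outside a countable set. Hence the formula extends to $\beta=e$, with $\ell(p)$ in place of $\beta'(\rho)$.

Now use $\zeta(p)\Delta w=\operatorname{div}(\zeta(w)\nabla w)-\mathcal L_\ell$ and $e(r(w))+\zeta(w)=r(w)\ell(w)$. This gives (2.3). Integrating (2.3), with $|e(\rho)|\le\rho\sup|\ell|$, gives the first bound in (2.4).

The choice $\beta(s)=s^2$ gives $-\iint\rho^2\Delta w\le C$. Since $r^2$ is nondecreasing, mollification and integration by parts give $\int r(w)^2\Delta w\le0$. Adding these proves the second bound. ∎

Let $j$ be the function $e$ associated with $\ell=\Phi$, and let $H(t)=\int j(\rho)$. Then $P\in\partial j(\rho)$, and (2.3) gives
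$$H'+|\nabla\Psi|_2^2\le\int P\,(g_0\rho-N).\tag{2.5}$$

For (D), we use the chain rule for convex functionals on $H^{-1}$ [Br, Lemme 3.3]. It permits testing with any nondecreasing Lipschitz function of $\bar P$ that vanishes at $0$. Testing with $\bar P$ gives (2.5) with equality. Testing with $\log(1+\bar P/s)$ gives
$$\iint\frac{|\nabla\bar P|^2}{\bar P+s}\le C\log\frac1s\qquad(0<s\le1/3).\tag{2.6}$$
By (2.5), $\Psi$ and $\bar P$ are bounded by $C$ in $L^2(0,T';H^1)$.

## 3. The density estimate in Theorem 1

The substitution $\rho=B^\theta\tilde\rho(Bt,x)$, $p=B\tilde p(Bt,x)$ preserves the hypotheses. We may therefore assume $B=1$, so that all densities and pressures lie in $[0,1]$.

### Step 1. Pointwise bounds

Take $\ell(b)=\log(b+\delta)-2$, so that $-4L\le\ell\le-1$. Write $\mathcal L=\mathcal L_\ell$ and
$$m=\max(p,w),\quad\omega=m^{1+\theta}+\bar p^{1+\theta}+\delta,\quad\mathcal D=u(P-\bar P)\ge0,\quad\Lambda=\mathcal L+\frac{|\nabla\bar P|^2}{\bar P+\delta}.$$
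By (2.4) and (2.6), $\iint\Lambda\le CL$.

For $0\le y<x$ we have $x^{1+\theta}-y^{1+\theta}\ge x^\theta(x-y)$ and $x^\theta-y^\theta\le x^{\theta-1}(x-y)$. Hence, where $m>0$,
$$\mathcal L\ge\frac{w^\theta|\nabla w|^2}{w+\delta}+\frac{m^\theta(p-w)^2}{2\nu(m+\delta)},\qquad|\rho-w^\theta|\le m^{\theta-1}|p-w|.\tag{3.1}$$
For $\theta=0$, the last inequality holds because $\rho<1$ forces $p=0$. It follows that
$$|\nabla\Psi|^2+|\nabla\bar P|^2\le\omega\Lambda,\qquad|P-\Psi|^2\le2\nu\omega\mathcal L.\tag{3.2}$$
Put $E_1=E1_{\{w>\delta\}}$ and $E_2=E-E_1$. Young's inequality, (3.1), the inequality $m^{\theta-1}\le w^{\theta-1}$ and (2.2) give
$$|E_1|\le C\varepsilon\mathcal L,\qquad\|E_2\|_2\le C\varepsilon.\tag{3.3}$$

We also have
$$\omega u^2\le C(\mathcal D+\nu\mathcal L+\delta u^2).\tag{3.4}$$
Indeed, $P=\rho p/(1+\theta)$ implies $\max(p,\bar p)u^2\le2\mathcal D$. This proves (3.4) where $m\le\max(2p,\delta)$. Elsewhere $|p-w|\ge m/2$ and $m>\delta$, so (3.1) gives $m^{1+\theta}\le16\nu\mathcal L$.

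### Step 2. The $H^{-1}$ inequality

In case (a) let $c=g_1(1+\theta)$, so that $N=cP$.

In case (b) let $c=1$. There $dP/d\rho=\gamma p$ and $|dN/d\rho|\le(1+\gamma)p\operatorname{Lip}G$. So $N$ is a Lipschitz function of $P$, and $|P-\bar P|^2\le\gamma\mathcal D$.

In both cases $S=cv-(N-\bar N)$ satisfies $S^2\le C(\mathcal D+\nu\mathcal L)$.

Let $J=(c-\Delta)^{-1}$, $\phi=Ju$ and $F=\nabla\phi$. By (2.1),
$$\partial_t\phi=-v+J\operatorname{div}E+g_0\phi+JS.\tag{3.5}$$
Therefore
$$\frac12\frac d{dt}\int(c\phi^2+|F|^2)+\int\mathcal D=\int\big[u(P-\Psi)-E\cdot F+g_0u\phi+S\phi\big].$$
By (3.2) and (3.4), $|u(P-\Psi)|\le\frac14\mathcal D+C\nu\mathcal L+C\delta u^2$. Define
$$X=\varepsilon L+\sup_{t\le T'}\|\phi\|_{H^1}+\Big(\iint\mathcal D\Big)^{1/2},\qquad X_0=\|u(0)\|_{H^{-1}},$$
and note that $X\le C$. Gronwall's lemma and (3.3) give
$$X^2\le C\Big(X_0^2+\nu L^2+\varepsilon\iint\mathcal L|F|\Big).\tag{3.6}$$
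Since $\Delta\phi=c\phi-u$, we also have
$$\iint\big[\omega u^2+\omega|\Delta\phi|^2+S^2\big]\le CX^2.\tag{3.7}$$

We shall prove the key inequality
$$\iint\mathcal L|F|\le CL^2X.\tag{3.8}$$
Together with (3.6), it gives
$$X\le C(X_0+\varepsilon L^2),\tag{3.9}$$
which contains the density estimate of Theorem 1.

### Step 3. Proof of (3.8)

Put $\sigma=LX$ and $h_\sigma(y)=\sigma(\sqrt{\sigma^2+|y|^2}-\sigma)$. Define
$$h=h_\sigma(F),\qquad n=Dh_\sigma(F),\qquad\mathcal Q=\sum_iD^2h_\sigma(F)(\partial_iF,\partial_iF).$$
Since $0\le D^2h_\sigma\le\mathrm{Id}$, we have
$$0\le h\le\tfrac12|F|^2,\quad\sigma|F|\le h+\sigma^2,\quad|n|\le\min(\sigma,|F|),\quad(\operatorname{div}n)^2\le d\,\mathcal Q.$$
Call a quantity *admissible* if it is at most $CL^3X^2$. It suffices to show that $\iint\mathcal Lh$ is admissible, because then
$$\iint\mathcal L|F|\le CL^3X^2/\sigma+C\sigma L\le CL^2X.$$

Choose the constant $a_0$ so that $A(s)=e(s)-s-a_0$ vanishes at $s=\delta^\theta$. The function $A$ is $CL$-Lipschitz on $[0,1]$. Set
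$$a=e(\rho)-\bar\rho-a_0,\qquad Y=\bar P-Z(w).$$
Then
$$|a|\le CL,\qquad\Psi+\bar P\le Y\le CL\omega,\qquad|\nabla Y|\le CL\sqrt{\omega\Lambda}.$$
Subtracting (D) from (2.3) gives
$$\partial_ta+\mathcal L=-\Delta Y+\operatorname{div}\tilde E+\tilde S,\qquad|\tilde E|\le CL|E|,\quad|\tilde S|\le CL.$$

Let $\chi_0\in C^1_c(0,T')$ satisfy $0\le\chi_0\le1$ and $\int|\chi_0'|\le2$. Since $u\in L^2$ and $\partial_tu\in L^2_tH^{-1}_x$, both $F$ and $h$ belong to $H^1$ in space-time. We can thus test with $\chi_0h$:
$$\iint\chi_0\mathcal Lh=\iint(a\chi_0'+\chi_0\tilde S)h+\iint\chi_0\big[\nabla Y\cdot\nabla h-\tilde E\cdot\nabla h+a\,n\cdot\partial_tF\big].\tag{3.10}$$
By (3.5),
$$\partial_tF=-\nabla v+\nabla J\operatorname{div}E+g_0F+\nabla JS.$$
The first integral on the right of (3.10) is at most $CLX^2$. So are the contributions of $g_0F$ and $\nabla JS$. Three groups of terms remain.

**(i) The diffusion term.** For smooth $\phi$ we have $\Delta h=\mathcal Q+n\cdot\nabla\Delta\phi$. Integrating by parts twice,
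$$\int\nabla Y\cdot\nabla h=-\int Y\mathcal Q+\int\Delta\phi\,(n\cdot\nabla Y+Y\operatorname{div}n).$$
This extends to $\phi\in H^2$ by density, since $Y\in H^1\cap L^\infty$ and $Dh_\sigma$, $D^2h_\sigma$ are bounded and continuous. The last integrand is at most
$$CL\sigma\sqrt\omega\,|\Delta\phi|\sqrt\Lambda+\tfrac12Y\mathcal Q+CL\omega|\Delta\phi|^2.$$
By (3.7), the diffusion term in (3.10) is therefore at most
$$-\frac12\iint\chi_0Y\mathcal Q+CL^{5/2}X^2.\tag{3.11}$$

**(ii) The terms containing $E$.** Let $q=2+L$, with conjugate exponent $q'$. Interpolate between $\|E_1\|_1\le C\varepsilon L$ and $\|E_1\|_\infty\le C/\varepsilon$. As $\varepsilon^{-2/q}\le C$, we get $\|E_1\|_{q'}\le C\varepsilon L$. Likewise, $\|n\|_2\le CX$ and $\|n\|_\infty\le\sigma$ give $\|n\|_q\le C\sigma$.

By the Calderón–Zygmund inequality, $D^2J$ has norm at most $Cq$ on $L^q$. Also $|\nabla h|\le\sigma|D^2Ju|$. Pair $E_1$ with $L^q$ and $E_2$ with $L^2$. This gives
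$$\iint|\tilde E||\nabla h|+\Big|\iint\chi_0\,a\,n\cdot\nabla J\operatorname{div}E\Big|\le CL\sigma\,(q\varepsilon L+\varepsilon).$$
The right side is admissible because $\varepsilon L\le X$.

**(iii) The term $-a\,n\cdot\nabla v$.** We show that $a\nabla v$ is close to a gradient. Let
$$\Theta=\int_{\max(\bar p,\delta)}^{\max(w,\delta)}A(s^\theta)s^\theta\,ds.$$
Then $a\nabla v=\nabla\Theta+\mathcal R$, where
$$\mathcal R=(a-A(w^\theta))\nabla\Psi-(a-A(\bar\rho))\nabla\bar P+A(w^\theta)1_{\{w\le\delta\}}\nabla\Psi-A(\bar\rho)1_{\{\bar p\le\delta\}}\nabla\bar P.$$
We have $|a-A(\bar\rho)|\le CL|u|$ and $|a-A(w^\theta)|\le|u|+CL|\rho-w^\theta|$. Consequently
$$|\mathcal R|\le CL\big(|E|+|u|\sqrt{\omega\Lambda}+\sqrt{\delta\Lambda}\big).$$
Use $|n|\le\sigma$ against $E_1$ and the middle term, and $\|n\|_2\le CX$ against the others. Then
$$\iint|n||\mathcal R|\le CL\big(\sigma\varepsilon L+X\varepsilon+\sigma X\sqrt L+X\sqrt{\delta L}\big),$$
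which is admissible.

For $\delta\le s\le1$, the choice of $a_0$ gives
$$|A(s^\theta)|\le CLs^\theta\big(1-(\delta/s)^\theta\big)\le CLs^\theta\min(1,2\theta L)\le CL^{3/2}\sqrt\theta\,s^\theta .$$
For $\theta>0$, the Cauchy–Schwarz inequality gives
$$\Big(\int_x^y\sqrt\theta\,s^{\theta-1/2}ds\Big)^2\le(y^\theta-x^\theta)(\Phi(y)-\Phi(x)).$$
Apply this from $\bar p$ to $p$ and from $p$ to $w$. Since $\max(w,\bar p)^{1+2\theta}\le2Y$, we obtain
$$\Theta^2\le CL^3\,Y(\mathcal D+\mathcal G).$$
This also holds for $\theta=0$, where $\Theta=0$. Hence
$$-\iint\chi_0\,n\cdot\nabla\Theta=\iint\chi_0\Theta\operatorname{div}n\le\frac12\iint\chi_0Y\mathcal Q+CL^3\iint(\mathcal D+\mathcal G).$$
The first term on the right cancels against (3.11). The second is admissible by (2.4).

Letting $\chi_0\uparrow1$ shows that $\iint\mathcal Lh$ is admissible. This proves (3.8) and (3.9). ∎

## 4. The gradient estimate in Theorem 1

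The next lemma holds for every law satisfying (H), and is used again in Section 6.

Define $\mathcal N$ on $[0,\Phi(B)]$ by $\mathcal N(\Phi(b))=\int_0^br^2(g_0-G)$. This function is convex, nondecreasing and Lipschitz, and $N\in\partial\mathcal N(P)$. For $0<\tau\le1$ put
$$\chi(t)=\min(t,2T-t)_+,\qquad\langle g\rangle=\int\chi(t)\,\frac1\tau\int_t^{t+\tau}g(t,s)\,ds\,dt.$$

**Lemma 5.** Let $\rho$ solve (B) or (D). Let $0\le\varphi\le\Phi(B)$ be bounded by $C$ in $L^2(0,T';H^1\cap L^1)$. Set
$$I(t)=\int\tfrac12|\nabla\Psi|^2+\mathcal N(P)-g_0P\rho,\qquad I_\varphi(t)=\int\tfrac12|\nabla\varphi|^2+\mathcal N(\varphi)-g_0\varphi\rho,$$
$$\beta(t)=\int\varphi(t)\big(\rho(t+\tau)-\rho(t)\big)-H(t+\tau)+H(t).$$
Then
$$\tfrac12\big\langle|\nabla\Psi(s)-\nabla\varphi(t)|_2^2\big\rangle\le\int\chi\Big(I_\varphi-I+\frac\beta\tau\Big)dt+C\tau+C\Big\langle\Big|\int E(s)\cdot\nabla\varphi(t)\Big|\Big\rangle.$$
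If $\mathcal N(y)=cy^2/2$, one may add $\frac c2\langle|P(s)-\varphi(t)|_2^2\rangle$ on the left.

*Proof.* Freeze $\varphi=\varphi(t)$ and evaluate the other functions at time $s$. By (2.1) and (2.5),
$$\frac d{ds}\Big(\int\varphi\rho-H\Big)\ge\int\nabla\Psi\cdot\nabla(\Psi-\varphi)+(P-\varphi)(N-g_0\rho)-E\cdot\nabla\varphi.$$
By convexity, $(P-\varphi)N\ge\mathcal N(P)-\mathcal N(\varphi)$, with the extra term $\frac c2(P-\varphi)^2$ in the quadratic case. So the right side is at least
$$\tfrac12|\nabla\Psi(s)-\nabla\varphi|_2^2+I(s)-I_\varphi(t)+g_0\int\varphi\,(\rho(s)-\rho(t))-\int E(s)\cdot\nabla\varphi.$$
Now apply $\langle\cdot\rangle$. Since $\chi$ is $1$-Lipschitz on $\mathbb R$ and $\|I\|_{L^1}\le C$, we have $|\langle I(s)\rangle-\int\chi I|\le C\tau$. By (2.1), the term containing $\rho(s)-\rho(t)$ is bounded by the last two terms in the statement. ∎

Return to the setting of Section 3. As in error estimates for implicit schemes [NSV], we exploit the quadratic smallness of the dissipation $\iint\mathcal D$.

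Apply Lemma 5 to the Darcy solution, first with $\varphi=\bar P$ and then with $\varphi=\Psi$. In the first case $I_\varphi=I$ and $\beta\le0$. In the second, we use $\Psi\in\partial j(r(w))$, $P\in\partial j(\rho)$ and $\bar P\in\partial j(\bar\rho)$. For every $z\in[0,1]$, these give
$$j(z)\ge j(\rho)+\Psi(z-\rho)-\mathcal G\ge j(\bar\rho)+\Psi(z-\bar\rho)-uv-\mathcal G.$$
Thus $\int\chi\beta\le C\iint(|uv|+\mathcal G)\le CX^2$. Adding the two estimates and taking $\tau=\min(X,1)$, we get
$$\frac1C\int\chi\|v\|_{H^1}^2\le\int\chi\,(I_\Psi-I)+CX.\tag{4.1}$$
Here $I$ and $I_\Psi$ refer to the Darcy solution. In case (a), the $L^2$ part of the norm comes from the last assertion of the lemma. In case (b), it comes from $\|v\|_2\le CX$.

Since $\mathcal N\circ\Phi$ is convex, Jensen's inequality gives $\int\mathcal N(\Psi)\le\int\mathcal N(P)$. Use (2.5) for (B) and the corresponding equality for (D). With $\mathcal M=\mathcal N(P)-\frac12PN$, we find
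$$I_\Psi-I\le\tfrac12(\bar H-H)'+\int(\mathcal M-\bar{\mathcal M})+\frac{g_0}2\int\big[(P-\Psi)\rho+\Psi u-v\bar\rho\big].$$
After integration against $\chi$, each term is $O(X)$:

* Convexity gives $|H-\bar H|\le|\int\bar Pu|+\int\mathcal D$, whose time integral is $O(X)$.
* In case (a), $\mathcal M=\bar{\mathcal M}=0$. In case (b), $|\mathcal M-\bar{\mathcal M}|\le C(P+\bar P)|P-\bar P|$ and $\|P-\bar P\|_2\le CX$.
* We have $\|P-\Psi\|_2\le CX$ by (3.2), and $|\int\Psi u|\le CX\|\Psi\|_{H^1}$.
* In $\iint\chi v\bar\rho$, substitute for $v$ from (3.5) and integrate by parts. The result is $O(X)$ by (3.3) and (3.7), because $\partial_t(\chi\bar\rho)$ is bounded in $L^2_tH^{-1}_x$ and $\nabla J\bar\rho$ is bounded in $L^2\cap L^\infty$.

So (4.1) gives $\int\chi\|v\|^2_{H^1}\le CX$. With (3.9), this proves Theorem 1. ∎

## 5. Proof of Theorem 2

### The upper bound

Let $\rho_\gamma$ solve (D) with exponent $\gamma$ and datum $\bar\rho(0)\in[0,1]$. Thus $\rho_\infty=\bar\rho$. By Theorem 1(a), it suffices to prove
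$$\sup_{t\le T}\|\rho_\gamma-\rho_\infty\|_{H^{-1}}\le C\theta\log\gamma.\tag{5.1}$$

With $c=g_1(1+\theta)$, the equation is $\partial_t\rho_\gamma+(c-\Delta)P_\gamma=g_0\rho_\gamma$. It is a Lipschitz perturbation of a subdifferential flow in $H^{-1}$. By the standard theory [Br], its solution exists, is unique, and is the limit of the scheme
$$\rho^{k+1}+\tau(c-\Delta)P^{k+1}=(1+\tau g_0)\rho^k.$$

Each step preserves order. Indeed, for ordered right sides, testing with $(P_1-P_2)_+$ gives $P_1\le P_2$. Then $\rho_1\le\rho_2$ follows from monotonicity where $P_1<P_2$, and from $\Delta P_1=\Delta P_2$ a.e. where $P_1=P_2$. So solutions increase with the datum and with $g_0$. Comparison with constants gives $p_\gamma\le\max(1,g_0/g_1)$, and we enlarge $B$ accordingly.

We now use the scaling argument of Bénilan and Crandall [BC]. For $0<\lambda\le1$, the function $\lambda^\theta\rho_\gamma(\lambda t)$ solves the same equation with $\lambda g_0$ in place of $g_0$, and its datum is no larger. Hence it is at most $\rho_\gamma(t)$. So $tp_\gamma(t)$ is nondecreasing for $\gamma<\infty$, and $\rho_\infty(t)$ is nondecreasing.

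Consider the Baiocchi-type variable $W_\gamma(t)=\int_0^te^{g_0(t-s)}P_\gamma(s)\,ds$. The monotonicity just proved gives $\rho_\infty=1$ on $\{W_\infty>0\}$. For $\gamma<\infty$ it gives
$$W_\gamma(t)\le C\int_0^t\sqrt{p_\gamma(s)}\,ds\le C\sqrt{p_\gamma(t)}.$$
Fix $t\le T$, and put $U=W_\gamma-W_\infty$ and $u=\rho_\gamma-\rho_\infty$. Integrating the equations in time yields
$$(g_1-\Delta)U=-u-g_1\theta W_\gamma.\tag{5.2}$$

We claim that $-uU\le C\rho_\gamma(\theta\log\gamma\,|U|+\theta^2)$. There are three cases.

* If $U<0$, then $\rho_\infty=1$, so $u_+\le C\theta\rho_\gamma$.
* If $U>0$ and $p_\gamma>\theta^8$, then $-u\le1-\rho_\gamma\le8\theta\log\gamma$, and $\rho_\gamma\ge\theta^{8\theta}\ge1/C$.
* If $U>0$ and $p_\gamma\le\theta^8$, then $-uU\le W_\gamma\le C\theta^2p_\gamma^{1/4}\le C\theta^2\rho_\gamma$, because $\gamma\ge4$.

Testing (5.2) with $U$ now gives $\|U\|_{H^1}\le C\theta\log\gamma$. Then (5.2) gives (5.1).

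### Optimality in $\nu$

Let $G=1-p$ and $\gamma=\infty$. Let $\mathsf I$ and $\mathsf K$ be positive radial solutions of $\Delta g=g$, with $\mathsf I$ regular at $0$ and $\mathsf K$ decaying at infinity. Put $\lambda=\mathsf I'/\mathsf I>0$ and $\mu=-\mathsf K'/\mathsf K$. Then $\mu(s)=1+O(1/s)$ as $s\to\infty$.

The Hele-Shaw solution is
$$\bar\rho=1_{\{|x|<\bar R\}},\qquad\bar p=\Big(1-\frac{\mathsf I(|x|)}{\mathsf I(\bar R)}\Big)_+,\qquad\bar R'=\lambda(\bar R),\quad\bar R(0)=1.$$
For (B), let $k=(1+\nu)^{-1/2}$ and $R(0)=1$, and set
$$\rho=1_{\{|x|<R\}},\qquad p=\frac{w+\nu}{1+\nu}\,\rho,\qquad w=\begin{cases}1-(1-y)\,\mathsf I(k|x|)/\mathsf I(kR),&|x|<R,\\ y\,\mathsf K(|x|/\varepsilon)/\mathsf K(R/\varepsilon),&|x|\ge R.\end{cases}$$
Then $w-\nu\Delta w=p$ on both sides of the sphere, and $\Delta w+G(p)=0$ inside. So this is a solution provided that
$$R'=(1-y)k\lambda(kR)=y\,\mu(R/\varepsilon)/\varepsilon.$$
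These conditions give $y=\varepsilon\lambda(R)+O(\nu)$ and $R'=\lambda(R)-\varepsilon\lambda(R)^2+O(\nu)$. Therefore
$$\int_R^{\bar R}\frac{ds}{\lambda(s)}=\varepsilon\int_0^t\lambda(R)\,dt'+O(\nu).$$
Hence $\varepsilon/C\le\bar R-R\le C\varepsilon$ on $[T/2,T]$.

Testing with a fixed cutoff equal to $1$ on both balls gives $\|\rho-\bar\rho\|_{H^{-1}}\ge\varepsilon/C$. On the shell $\bar R<|x|<\bar R+\varepsilon$ we have $\nabla\bar p=0$ and $|\nabla w|\ge1/C$. Thus $|\nabla w-\nabla\bar p|_2^2\ge\varepsilon/C$ on $[T/2,T]$.

### Optimality in $\gamma$

Keep the same $G$ and datum. Take a nonzero smooth $\varphi\ge0$ supported in the unit ball, where $\rho_\infty=1$. Concavity gives $1-\rho_\gamma\ge\theta(1-p_\gamma)$. Therefore
$$\gamma\int_0^Te^{T-s}\!\int\varphi\,(\rho_\infty-\rho_\gamma)\ \ge\ \int_0^Te^{T-s}\!\int\varphi\,(1-p_\gamma)\ \longrightarrow\ \int_0^Te^{T-s}\!\int\varphi\,(1-\bar p)>0.$$
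The limit follows from $U(T)\to0$ in $H^1$ and $p_\gamma-P_\gamma\to0$ uniformly. ∎

## 6. Proof of Theorem 3

We keep the notation of Section 2 and Lemma 5, now with $\bar P=\bar\Phi(\bar p)$. Put $V=P-\bar P$ and $\mathfrak d=\|\Phi-\bar\Phi\|_{L^\infty(0,B)}$. The left side in Theorem 3 is at most $C$, so we may assume that $\kappa$ is small. By (H),
$$|x-y|^2\le2K|\Phi(x)-\Phi(y)|\qquad(x,y\in[0,B]).\tag{6.1}$$

### Step 1. The flux defect

Apply (2.4) with $\ell(b)=\log(b+\delta)$, for which $r\ell'\ge1/(2K)$ on $[\delta,B]$. Together with (2.2) and $\iint|\min(p,\delta)-\min(w,\delta)|^2\le C\delta$, this gives
$$\|\nabla w\|_2^2+\nu^{-1}\|p-w\|_2^2\le CL.$$
Let $\xi=\nu^{2/3}$ and $\iota=\nu^{1/6}$. We split space-time into three sets.

*The set where $w>\xi$ and $|p-w|>\iota w$.* Here $|\rho-r(w)|^2\le\mathcal G/(\iota\xi)$. So the restriction $E_1$ of $E$ to this set satisfies $\|E_1\|_1\le C\nu^{1/12}\sqrt L$. Also $\|E_1\|_2\le C\sqrt L$.

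*The set where $w>\xi$ and $|p-w|\le\iota w$.* Extend $r$ by a constant beyond $B$. Choose $\ell(0)=0$ and
$$\ell'(b)=1_{\{b>\xi\}}\,\frac{r((1+\iota)b)-r((1-2\iota)b)}b.$$
A change of variables gives $\sup\ell\le K\log\frac{1+\iota}{1-2\iota}\le C\iota$. On this set $|E|^2\le K^2\mathcal L_\ell$. So the integral of $|E|^2$ over it is at most $C\iota$.

*The set where $w\le\xi$.* The choice $\ell=\min(b,\xi)$ gives $\iint_{\{w\le\xi\}}r(w)^2|\nabla w|^2\le C\xi$. Moreover,
$$\int_{\{w\le\xi\}}|\nabla w|^4=\int(\xi-w)_+\operatorname{div}(|\nabla w|^2\nabla w)\le C\xi\int_{\{w\le\xi\}}|\nabla w|^2|D^2w|.$$
By Cauchy–Schwarz, $\iint_{\{w\le\xi\}}\rho^2|\nabla w|^2\le C\xi\|\Delta w\|_2\le C\nu^{1/6}\sqrt L$.

With $E_2=E-E_1$, we conclude that
$$\|E_1\|_1+\|E_2\|_2+\|P-\Psi\|_2\le C\nu^{1/13},\qquad\|E_1\|_{4/3}\le C\nu^{1/25}.\tag{6.2}$$

### Step 2. Time regularity of the pressure

Let $\kappa^{1/60}\le\tau\le1$, and let $k$ be a nonnegative spatial mollifier at scale $\tau^2$. Apply Lemma 5 with $\varphi=k*\Psi$. Then $\|\varphi-P\|_2\le C\tau^2$ and $\|\nabla\varphi\|_\infty\le C\tau^{-2}$.

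Jensen's inequality gives $I_\varphi-I\le C|\varphi-P|_2$. The inclusion $P\in\partial j(\rho)$ gives $\beta\le C|\varphi-P|_2$. Using (6.2), and arguing in the same way for (D), we obtain
$$\big\langle|\nabla\Psi(s)-\nabla k*\Psi(t)|_2^2\big\rangle+\big\langle|\nabla\bar P(s)-\nabla k*\bar P(t)|_2^2\big\rangle\le C\tau.\tag{6.3}$$

Nash's inequality $|g|_2\le C|g|_1^{2/(d+2)}|\nabla g|_2^{d/(d+2)}$ now gives $\langle|P(s)-P(t)|_2^2\rangle\le C\tau^{1/3}$. By (6.1) and interpolation between $L^1$ and $L^4$, we get $\langle|p(s)-p(t)|_2^2\rangle\le C\tau^{1/9}$. The same holds for $\bar p$. Treating the times $t<\tau^{1/18}$ separately removes the weight $\chi$:
$$\int_0^T\frac1\tau\int_t^{t+\tau}\big(|p(s)-p(t)|_2^2+|\bar p(s)-\bar p(t)|_2^2\big)\,ds\,dt\le C\tau^{1/18}.\tag{6.4}$$

### Step 3. The density

We make the duality method of [PQV] quantitative. Take $\tau=\kappa^{1/60}$ and $\eta=\tau^2\ge\sqrt{\mathfrak d}$.

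The subgradient inequalities for $\Phi$ and $\bar\Phi$ give
$$-\mathfrak d\le\rho(p-\bar p)-V\le u(p-\bar p)+\mathfrak d.$$
In particular $u(p-\bar p)\ge-2\mathfrak d$, and hence $uV\ge-C\mathfrak d$. By (H), the quantities $|uV|$, $|p-\bar p|^2$ and $|\rho(p-\bar p)-V|$ are at most $C(\rho+\bar\rho)^2$.

Project $\rho(p-\bar p)-V$ onto the segment between $0$ and $u(p-\bar p)$, and use $\min(\mathfrak d,s^2)\le\sqrt{\mathfrak d}\,s$. We obtain
$$\rho(p-\bar p)=V+\lambda u(p-\bar p)+R,\qquad0\le\lambda\le1,$$
where, using also (6.1),
$$|R|+(uV)_-\le C\sqrt{\mathfrak d}\,(\rho+\bar\rho),\qquad|p-\bar p|^2\le C|V|+C\sqrt{\mathfrak d}\,(\rho+\bar\rho).\tag{6.5}$$

Define the bounded coefficients
$$c=-\int_0^1G'(sp+(1-s)\bar p)\,ds\ge0,\qquad b=G(\bar p)-g_0-c\lambda(p-\bar p).$$
Then
$$\partial_tu=\Delta v+\operatorname{div}E+\Sigma,\qquad\Sigma=\rho G(p)-\bar\rho G(\bar p)=(g_0+b)u-cV-cR.\tag{6.6}$$
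Let
$$A=\frac{|V|+\eta|u|}{|u|+\eta|V|}\in[\eta,1/\eta],$$
with $A=1$ where $u=V=0$. A direct computation gives
$$(V-Au)^2/A\le4(uV)_-+4\eta(u^2+V^2),\qquad|V|/A\le|u|+|V|.\tag{6.7}$$

Fix $t_1\le T$. For the rest of this step, space-time norms are taken over $(0,t_1)\times\mathbb R^d$. Solve
$$\partial_t\psi+Az+b\psi=0,\qquad z=\Delta\psi-c\psi,\qquad\psi(t_1)=(1-\Delta)^{-1}u(t_1).$$
There is a solution in $H^1_tL^2_x\cap L^2_tH^2_x$ with $\|\psi\|_\infty\le C$. To construct it, mollify the coefficients, use the maximum principle, test with $\Delta\psi-\psi$, and pass to the limit.

Put $\mathcal E=\sup_t|\nabla\psi|_2^2+\iint Az^2$. Multiplying the equation by $z$ gives
$$\tfrac12|\nabla\psi(t)|_2^2+\int_t^{t_1}\!\!\int Az^2=\tfrac12|\nabla\psi(t_1)|_2^2+\int_t^{t_1}\!\!\int(c\,\psi\,\partial_t\psi-b\psi z).$$

*The term containing $c$.* Write $c=c_0+c_1$, where $c_0=-G'(0)\ge0$ and $|c_1|\le C(p+\bar p)$. Let $\hat c(t)$ be the average of $c_1$ over $(t,t+\tau)$.

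* The constant $c_0$ contributes at most $\frac{c_0}2|\psi(t_1)|_2^2\le C$.
* Since $|\hat c|_1+\tau|\partial_t\hat c|_1\le C$, integration by parts shows that $\hat c$ contributes at most $C/\tau$.
* By (6.4), $c_1-\hat c$ contributes at most $C\tau^{1/36}\|\partial_t\psi\|_2\le C\tau^{1/36}(\sqrt{\mathcal E/\eta}+1)$.

*The term containing $b$.* Let $g=G((\bar p-\eta)_+)-g_0\le0$. Then $|b-g|^2\le C(\eta\bar p+|p-\bar p|^2)$. By (6.5) and (6.7), $\iint|b-g|^2/A\le C$. So $b-g$ contributes at most $C\sqrt{\mathcal E}$.

On $\{\bar p>\eta\}$, condition (H) gives $|\nabla\bar p|^2\le C|\nabla\bar P|^2/(\bar P+\eta^2)$. Hence $\|\nabla g\|_2^2\le C\log(1/\eta)$, by (2.6). Since $g\le0$,
$$-\int g\psi z=\int g(|\nabla\psi|^2+c\psi^2)+\psi\nabla g\cdot\nabla\psi\le C|\nabla g|_2\sqrt{\mathcal E}.$$

Combining these bounds gives
$$\eta\,\mathcal E\le C\big(\tau+\tau^{1/18}+\eta\log(1/\eta)\big)\le C\tau^{1/18}.$$
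In particular, $\|z\|_2$, $\|\partial_t\psi\|_2$, $\sup_t\|\psi\|_{H^1}$ and $\|\Delta\psi\|_2$ are at most $C/\eta$. So is $\|\nabla\psi\|_4$, because $\|\nabla\psi\|_4^2\le C\|\psi\|_\infty\|\Delta\psi\|_2$.

Finally, (6.6) gives
$$\frac d{dt}\Big(e^{-g_0t}\!\int u\psi\Big)=e^{-g_0t}\int\big[(V-Au)z+(\Psi-P)\Delta\psi-E\cdot\nabla\psi-cR\psi\big].$$
Integrate in time and use (6.2), (6.5) and (6.7):
$$\|u(t_1)\|_{H^{-1}}^2\le C\sqrt{\eta\mathcal E}+C\kappa^{1/25}/\eta\le C\tau^{1/36}.$$
As $T$ was arbitrary, we have
$$\sup_{t\le T'}\|u\|_{H^{-1}}\le C\kappa_1,\qquad\kappa_1=\kappa^{1/4320}.$$

### Step 4. The gradient and the pressure

Now take $\tau=\sqrt{\kappa_1}$ in Step 2, and set
$$v^\sharp(s)=\frac1\tau\int_{(s-\tau)_+}^sk*v(t)\,dt.$$
Use (6.3), Jensen's inequality, and $\chi(s)\le\chi(t)+\tau$ for $|s-t|\le\tau$. Then use Nash's inequality. This gives
$$\iint\chi|\nabla(v-v^\sharp)|^2\le C\tau,\qquad\iint\chi|V-v^\sharp|^2\le C\tau^{1/3}.$$
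Testing (6.6) with $\chi v^\sharp$ yields
$$\iint\chi\nabla v\cdot\nabla v^\sharp=\iint\big[u\,\partial_t(\chi v^\sharp)-\chi E\cdot\nabla v^\sharp+\chi\Sigma(v^\sharp-V)+\chi\Sigma V\big].$$
The first three terms are at most $C\kappa_1/\tau$, $C\nu^{1/13}/\tau^2$ and $C\tau^{1/6}$, respectively. For the last term, $\Sigma V\le C|uV|+C|R|$. By Step 3, (6.2) and (6.5),
$$\iint|uV|=\iint\big[uv+u(P-\Psi)+2(uV)_-\big]\le C\kappa_1.$$
Hence $\iint\chi|\nabla v|^2\le C\tau^{1/6}$. Nash's inequality then gives $\iint\chi(v^2+V^2)\le C\tau^{1/18}$.

Removing the weight as in Step 2, we get $\int_0^T|V|_2^2\le C\tau^{1/36}$. By (6.5), $\int_0^T|p-\bar p|_4^4\le C\tau^{1/36}$. Interpolation with the $L^1$ bound gives the pressure estimate. All the exponents obtained are absolute, which proves Theorem 3. ∎

## References

[A] S. Alinhac, *The null condition for quasilinear wave equations in two space dimensions I*, Invent. Math. 145 (2001).

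[ABPR] A. Agazzi, G. Bruno, F. Pasqualotto, P. Rigollet, *Quantitative diffusive limits for singular nonlocal transport*, arXiv:2609.11837.

[AZ] Amassad, Zhou, *A deterministic particle method for the porous media equation*, preprint (2025).

[BC] P. Bénilan, M. G. Crandall, *Regularizing effects of homogeneous evolution equations*, in Contributions to Analysis and Geometry (1981).

[Br] H. Brezis, *Opérateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert*, North-Holland (1973).

[CEFS] J. A. Carrillo, C. Elbar, S. Fronzoni, J. Skrzeczkowski, *Rate of convergence for a nonlocal-to-local limit in one dimension*, arXiv:2505.07015.

[CGS] J. A. Carrillo, P. Gwiazda, J. Skrzeczkowski, *A new formula for the Wasserstein distance between solutions to (nonlinear) continuity equations*, arXiv:2603.25634.

[DDMS] N. David, T. Dębiec, M. Mandal, M. Schmidtchen, *A degenerate cross-diffusion system as the inviscid limit of a nonlocal tissue growth model*, arXiv:2303.10620.

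[DDP] N. David, T. Dębiec, B. Perthame, *Convergence rate for the incompressible limit of nonlinear diffusion-advection equations*, arXiv:2108.00787.

[DJK] N. David, M. Jacobs, I. Kim, *On the singular limit of Brinkman's law to Darcy's law*, arXiv:2503.18870.

[DL] R. J. DiPerna, P.-L. Lions, *Ordinary differential equations, transport theory and Sobolev spaces*, Invent. Math. 98 (1989).

[DMS] N. David, A. R. Mészáros, F. Santambrogio, *Improved convergence rates for the Hele-Shaw limit in the presence of confining potentials*, arXiv:2405.07227.

[ES] C. Elbar, J. Skrzeczkowski, *On the inviscid limit connecting Brinkman's and Darcy's models of tissue growth with nonlinear pressure*, arXiv:2306.03752.

[LL] C.-C. Lai, H. Lu, *Joint inviscid, incompressible, and continuous phenotype limit in nonlocal models of tissue growth*, arXiv:2509.16416.

[NSV] R. H. Nochetto, G. Savaré, C. Verdi, *A posteriori error estimates for variable time-step discretizations of nonlinear evolution equations*, Comm. Pure Appl. Math. 53 (2000).

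[OW] F. Otto, M. Westdickenberg, *Eulerian calculus for the contraction in the Wasserstein distance*, SIAM J. Math. Anal. 37 (2005).

[PQV] B. Perthame, F. Quirós, J. L. Vázquez, *The Hele-Shaw asymptotics for mechanical models of tumor growth*, Arch. Ration. Mech. Anal. 212 (2014).

[PS] I. Pinheiro, F. Santambrogio, *Sharp convergence rate for stationary states of the porous medium equation*, arXiv:2610.19086.
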